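\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \underline{#2}\par\nopagebreak}

\begin{document}
\title{Polynomial Invariants of $p$-Groups: a Numerical Criterion and the Singular Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

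\begin{abstract}
Let $F$ be a field of characteristic $p$, $V$ an $n$-dimensional $F$-space and $G\subset GL(V)$ a finite $p$-group. We attach to $G$, by linear algebra, an integer $\delta(G)$ and powers $d_1,\dots,d_n$ of $p$, and prove the following. Here $G_U$ is the pointwise stabilizer of a subspace $U\subset V^*$.

\smallskip\noindent\textbf{Theorem A.} $\delta(G)\le\sum(d_i-1)$, with equality exactly when $S(V)^G$ is a polynomial ring.

\smallskip\noindent\textbf{Theorem B.} For $n\ge3$, $S(V)^G$ is a polynomial ring exactly when $G$ is generated by transvections and $S(V)^{G_U}$ is a polynomial ring whenever $\dim U=2$.

\smallskip\noindent\textbf{Theorem C.} For $n\ge4$, $S(V)^G$ is a polynomial ring exactly when it is Cohen-Macaulay and $S(V)^{G_U}$ is a polynomial ring whenever $\dim U=\lceil n/2\rceil$.

\smallskip\noindent A theorem of Braun required both the Cohen-Macaulay property and $\dim U=2$.
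\end{abstract}
\maketitle

\section{\bf Introduction}

Let $F$ be a field of characteristic $p>0$, let $V$ be an $F$-space of finite dimension $n$, and let $G\subset GL(V)$ be a finite group. We regard the symmetric algebra $S(V)$ as the ring of polynomial functions on $V^*$, and write $G_U$ for the pointwise stabilizer of a subspace $U\subset V^*$. If $p\nmid|G|$, the theorem of Shephard, Todd, Chevalley and Serre says that $S(V)^G$ is a polynomial ring exactly when $G$ is generated by pseudo-reflections. In general one has the following necessary conditions.

\begin{theorem}[Serre \cite{Se}]
If $S(V)^G$ is a polynomial ring, then $G$ is generated by pseudo-reflections, and every $S(V)^{G_U}$ is a polynomial ring.
\end{theorem}

The converse, with $U$ ranging over the non-zero subspaces, is due to Kemper and Malle \cite{KM} for irreducible $V$, to Braun \cite{Br2} for $G\subset SL(V)$, and to Chen \cite{Ch} in general. It gives no information on $p$-groups, because a $p$-group is itself the stabilizer of a line.

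For $p$-groups over the prime field the question was settled by Nakajima \cite{Na}. Over an arbitrary field the following two results are known.

\begin{theorem}[Braun \cite{Br1}]
Let $G$ be a $p$-group. For $n=3$, $S(V)^G$ is a polynomial ring if and only if $G$ is generated by transvections. For $n\ge4$, it is a polynomial ring if and only if it is Cohen-Macaulay and $S(V)^{G_U}$ is a polynomial ring for all $U$ of dimension $2$.
\end{theorem}

\begin{theorem}[Chen {\cite[Theorem 1.3]{Ch}}]
Let $G$ be a $p$-group. Then $S(V)^G$ is a polynomial ring if and only if it is a direct summand of $S(V)$.
\end{theorem}

The second of these was the conjecture of Shank, Wehlau and Broer. For $n\geq4$ both criteria trade polynomiality for another property of the unknown ring $S(V)^G$. Moreover Braun's criterion is a tautology once $\dim(V^*)^G\ge2$. Our first result is a criterion which applies to every $p$-group over every field and can be read off from the matrices of $G$.

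From now on $G$ is a $p$-group. The numbers below are defined after extending scalars to the algebraic closure of $F$. For a hyperplane $L\subset V^*$ the ring $S(V)^{G_L}$ is polynomial, say with generators of degrees $q_1(L),\dots,q_n(L)$. Put
\[
\delta(G)=\sum_L\sum_{j=1}^n\bigl(q_j(L)-1\bigr).
\]
This finite sum is a weighted count of the transvections in $G$.

Next choose a $G$-stable flag $0=V_0\subset V_1\subset\dots\subset V_n=V$ and elements $v_i\in V_i\setminus V_{i-1}$. Put $H_i=\{g\in G\mid(g-1)V\subseteq V_i\}$ and
\begin{equation}\label{eq:A}
A_1=S(V),\qquad A_{i+1}=\text{the image of }A_i^{H_i}\text{ in }S(V/V_i).
\end{equation}
Each $A_i$ is generated by $p$-power powers of the members of a basis of $V/V_{i-1}$. Let $d_i$ be the least power of $p$ for which $A_i$ contains the image of $v_i^{d_i}$. The numbers $q_j(L)$ and the passage from $A_i$ to $A_{i+1}$ are both computed by the Gaussian elimination in Lemma \ref{L:elim}.

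\begin{theorema}
For every $G$-stable flag, $d_1\cdots d_n=|G|$ and
\[
\delta(G)\le\sum_{i=1}^n(d_i-1).
\]
Equality holds if and only if $S(V)^G$ is a polynomial ring. In that case $d_1,\dots,d_n$ are the degrees of its generators.
\end{theorema}

The other two results strengthen Braun's theorem in its own terms. The first replaces the Cohen-Macaulay hypothesis by Serre's necessary condition.

\begin{theoremb}
Suppose $n\ge3$. Then $S(V)^G$ is a polynomial ring if and only if:
\begin{enumerate}
\item $G$ is generated by transvections, and
\item $S(V)^{G_U}$ is a polynomial ring for all $U\subset V^*$ with $\dim U=2$.
\end{enumerate}
\end{theoremb}

This contains both parts of Braun's theorem. For $n=3$ condition (2) always holds, and for $n\ge4$ his hypotheses imply (1) by \cite[Lemma 2.5]{Br1}. If the Cohen-Macaulay hypothesis is kept, far fewer stabilizers need to be examined.

\begin{theoremc}
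Suppose $n\ge4$. If $S(V)^G$ is Cohen-Macaulay, then every irreducible component of its non-smooth locus has dimension at least $n/2$. Consequently $S(V)^G$ is a polynomial ring if and only if:
\begin{enumerate}
\item $S(V)^G$ is Cohen-Macaulay, and
\item $S(V)^{G_U}$ is a polynomial ring for all $U\subset V^*$ with $\dim U=\lceil n/2\rceil$.
\end{enumerate}
\end{theoremc}

The lower bound supplied by \cite{Br1} is $2$, whatever the value of $n$.

Here is an outline of the proofs. The rings $A_i$ are the hypersurface sections introduced in \cite{Br1} and used again in \cite{Ch}. In those papers a hypothesis on $S(V)^G$ guarantees that invariants lift from each section. We study instead the module of invariants which do not lift. Proposition \ref{P:key} shows that, if the section has polynomial invariants, this module is either zero or supported on a divisor. A divisor is detected by the second Laurent coefficient of the Hilbert series, and Theorem A follows. There is a parallel here with Yoshinaga's freeness criterion for hyperplane arrangements \cite{Yo}. Theorem B needs in addition a description of one particular section. For Theorem C we show that a minimal counterexample would be a complete intersection, fibred smoothly over a punctured affine space. We then compute the self-intersection of a section of this fibration in two ways.

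The paper ends with examples. The bound in Theorem C is attained for $n=4,5$ in every characteristic, and for $n=6,7$ in characteristic $2$. We do not know whether it is attained for $n\ge8$. The two improvements cannot be merged: in characteristic $2$, for each odd $n\ge5$, there is a transvection group whose singular locus has dimension $(n-1)/2$.

\begin{convention}
We assume from now on that $F$ is algebraically closed. This loses nothing. Polynomiality and the Cohen-Macaulay property are insensitive to field extension. The fixed space of a subgroup is defined over the original field, so by Serre's theorem a hypothesis on all $G_U$ with $\dim U=m$ passes to all subspaces of dimension $\ge m$ over the algebraic closure. The zero module has dimension $-\infty$.
\end{convention}

\section{\bf Theorem A}

\begin{Definition}
Let $W$ be an $F$-space of dimension $m$. A subalgebra $A\subseteq S(W)$ is \emph{standard} if $A=F[w_1^{q_1},\dots,w_m^{q_m}]$ for a basis $w_1,\dots,w_m$ of $W$ and powers $q_1,\dots,q_m$ of $p$.
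\end{Definition}

Such an $A$ is determined by the chain of subspaces $\{w\in W\mid w^{p^a}\in A\}$, $a\geq0$, and any basis adapted to this chain can be used in the definition. Two chains of subspaces have a common adapted basis. So we may always take $w_1,\dots,w_m$ adapted to a given flag as well.

We identify the closed points of $\spec A$ with $W^*$. For $\xi\in W^*$ the translation $\tau_\xi:w\mapsto w+\xi(w)$ is an automorphism of $A$. It commutes with every linear map that fixes $\xi$.

\begin{notation}
Let $G$ be a finite $p$-group acting linearly on $W$, not necessarily faithfully, and preserving a standard subalgebra $A$. Fix $0\ne v\in W^G$. Write $A=F[x,y_2,\dots,y_m]$, where the generators are $p$-power powers of linear forms and $x$ is a power of $v$. An element of $A$ is \emph{additive} if it is an $F[x]$-linear combination of the $y_j^{p^a}$. Put
\[
H=\{g\in G\mid(g-1)W\subseteq Fv\},\qquad \bar A=\text{the image of }A^H\text{ in }S(W/Fv),
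\]
\[
R=A^G,\qquad \bar R=\bar A^G,\qquad Q=Q(G)=\operatorname{coker}(R\to\bar R).
\]
\end{notation}

The first lemma is \cite[Corollary 2.10]{Br1}, which extends a result of Nakajima. We include the proof because it is the algorithm behind Theorem A.

\begin{Lemma}\label{L:elim}
$A^H=F[x,z_2,\dots,z_m]$, where the $z_j$ are homogeneous and additive, and their images in $S(W/Fv)$ are $p$-power powers of the members of a basis. In particular $\bar A=A^H/xA^H$ is standard.
\end{Lemma}

\pf We may assume that $H$ acts faithfully, so that it is elementary abelian. Suppose that $A^{H'}=F[x,z_2,\dots,z_m]$ has the stated form for a subgroup $H'$, and let $\sigma\in H\setminus H'$. Since $z_j$ is additive, $(\sigma-1)z_j\in A\cap F[v]=F[x]$. Write $(\sigma-1)z_j=c_jx^{a_j}$ with $c_j\in F$. Not all $c_j$ vanish, so we can choose $k$ with $c_k\neq0$ and $a_k$ minimal.

For $j\ne k$ with $c_j\ne0$, replace $z_j$ by $z_j-(c_j/c_k)x^{a_j-a_k}z_k$. Now $\sigma$ fixes every generator except $z_k$. Its invariants are therefore obtained by replacing $z_k$ by $z_k^p-(c_kx^{a_k})^{p-1}z_k$. As $F$ is perfect, both replacements preserve the stated form. Induction completes the proof.\hfill$\Box$

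\medskip
Part (1) of the next lemma is contained in the proof of \cite[Proposition 2.13]{Br1}. Part (2) is the main step in Chen's proof of the direct summand theorem \cite{Ch}.

\begin{Lemma}\label{L:norm}
\begin{enumerate}
\item $R/xR$ embeds in $\bar R$, and $\bar R$ is its normalization.
\item If $R$ is a direct summand of $A$, then $Q=0$ and $\bar R$ is a direct summand of $\bar A$.
\end{enumerate}
\end{Lemma}

\pf (1) The kernel of $R\to\bar A$ is $xA^H\cap R=xR$, a prime of height one. The localization of $A^H$ at this prime is free of rank $[G:H]$ over the discrete valuation ring $R_{xR}$. Hence $\bar A$ has rank $[G:H]$ over $R/xR$. The group $G/H$ acts faithfully on $W/Fv$, and so on $\bar A$. Thus $\bar A$ also has rank $[G:H]$ over the normal ring $\bar R$, and the finite extension $R/xR\subseteq\bar R$ is birational.

(2) An $R$-linear retraction $A\to R$ restricts to $A^H$ and induces a retraction $\bar A\to R/xR$. A direct summand of a normal domain is normal, so $R/xR=\bar R$.\hfill$\Box$

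\medskip
We shall pass to stabilizers by a standard argument; compare \cite{Ke2}.

\begin{Lemma}\label{L:loc}
Let $\xi\in W^*$ and let $K=G_\xi$ be its stabilizer.
\begin{enumerate}
\item $A^G$ is regular (respectively Cohen-Macaulay) at $\xi$ if and only if $A^K$ is a polynomial ring (respectively Cohen-Macaulay).
\item If $\xi(v)=0$, then $H\subseteq K$, so that $G$ and $K$ give the same $\bar A$. Moreover $\dim Q(K)\le\dim Q(G)$, and $Q(G)$ vanishes at $\xi$ if and only if $Q(K)=0$.
\end{enumerate}
\end{Lemma}

\pf Invariants commute with flat base change, and $G$ permutes transitively the points over the image of $\xi$. So the completions of $A^G$ and of $A^K$ at $\xi$ both equal $(\hat A_\xi)^K$. Translation by $\xi$ identifies this ring with the completion of $A^K$ at $0$.

If $\xi(v)=0$, the same holds for $\bar A$, compatibly with restriction. Hence the completion of $Q(G)$ at $\xi$ is isomorphic to that of $Q(K)$ at $0$. Finally $A^K$ and $Q(K)$ are graded, so all the properties in question can be tested at $0$.\hfill$\Box$

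\medskip
The following is the main point of this section. It needs no assumption on the depth of $R$.

\begin{Proposition}\label{P:key}
Suppose that $\bar R$ is a polynomial ring and $\dim Q\le m-3$. Then $Q=0$, and so $R$ is a polynomial ring.
\end{Proposition}

\pf We use induction on $|G|$, and suppose that $Q\ne0$.

\step{1}{The support of $Q$.}
Let $U=\{\xi\in(W^*)^G\mid\xi(v)=0\}$. Suppose that $\xi(v)=0$ and $\xi\notin U$. Then $G_\xi$ is a proper subgroup. It inherits both hypotheses, by Lemma \ref{L:loc}(1) applied to $\bar A$ and by Lemma \ref{L:loc}(2). So $Q(G_\xi)=0$, and $Q$ vanishes at $\xi$. By the same lemma $Q$ vanishes at no point of $U$.

Thus the support of $Q$ is the image of $U$, and $\dim U\le m-3$. Let $I\subset R$ be the ideal of this image. Then $I$ and $IA$ have height at least $3$, and $I\bar R$ has height at least $2$. As $A$ and $\bar R$ are regular and $R$ is normal,
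\[
H^i_I(A)=0\quad(i\le2),\qquad H^i_I(R)=H^i_I(\bar R)=0\quad(i\le1).
\]

\step{2}{The module $E=H^2_I(R)$.}
The sequence $0\to R/xR\to\bar R\to Q\to0$ gives $H^1_I(R/xR)\cong Q$ and $H^2_I(R/xR)\cong H^2_I(\bar R)$. The long exact sequence for multiplication by $x$ on $R$ then shows that $Q$ embeds in $E$, and that $E/xE$ embeds in $H^2_I(\bar R)$. The polynomial ring $\bar R$ is a direct summand of $\bar A$, since $\bar A$ is free over it. We conclude that $E\ne0$, and that the natural map
\[
\rho:E\longrightarrow H^2_I(\bar A)
\]
has kernel $xE$. This map preserves degrees and commutes with the $\tau_u$, $u\in U$.

\step{3}{An element of least degree.}
Define $P$ by the exact sequence of graded $R$-modules
\[
0\to R\to A\to\prod_{g\in G}A\to P\to0,
\]
where the middle map is $a\mapsto((g-1)a)_g$. By Step 1, $E\cong H^0_I(P)\subseteq P$. The translations $\tau_u$, $u\in U$, act on the whole sequence and preserve $I$, so they commute with this isomorphism.

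The module $P$ has no elements of negative degree, and $\tau_u-1$ lowers degrees on it. Let $\eta\ne0$ be a homogeneous element of $E$ of least degree. Then $\deg\eta\ge0$, $\eta\notin xE$, and $\tau_u\eta=\eta$ for all $u\in U$. Hence $\rho(\eta)$ is a non-zero translation invariant element of $H^2_I(\bar A)$, of non-negative degree.

\step{4}{There is no such element.}
If $U$ has codimension at least $3$ in $(W/Fv)^*$, then $H^2_I(\bar A)=0$. Otherwise the codimension is $2$. Write $\bar A=F[s_1,s_2,t_1,\dots,t_k]$, where the generators are $p$-power powers of linear forms and $s_1,s_2$ vanish on $U$. Then
\[
H^2_I(\bar A)=\bigoplus_{a,b\ge1}s_1^{-a}s_2^{-b}F[t_1,\dots,t_k].
\]
The $\tau_u$ fix $s_1$ and $s_2$, and they induce all translations of $F[t_1,\dots,t_k]$. So the invariant elements are the $F$-linear combinations of the $s_1^{-a}s_2^{-b}$. These have negative degree, which contradicts Step 3.

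Therefore $Q=0$. The ring $R$ is then generated by $x$ and homogeneous lifts of the $m-1$ generators of $\bar R$.\hfill$\Box$

\begin{notation}
We return to $G\subset GL(V)$ and the rings \eqref{eq:A}. The preceding results apply with $W=V/V_{i-1}$, $A=A_i$ and $v$ the image of $v_i$. Then $H=H_i$ and $\bar A=A_{i+1}$, so every $A_i$ is standard and $G$-stable. We write $x_i$, $R_i=A_i^G$ and $Q_i$ for the corresponding $x$, $R$ and $Q$. Thus $\deg x_i=d_i$, $R_1=S(V)^G$, $R_{n+1}=F$, and
\begin{equation}\label{eq:seq}
0\to R_i/x_iR_i\to R_{i+1}\to Q_i\to0
\end{equation}
is exact. By Lemma \ref{L:norm}(1), $\dim Q_i\le n-i-1$.
\end{notation}

\begin{Lemma}\label{L:equiv}
The following are equivalent:
\begin{enumerate}
\item $S(V)^G$ is a polynomial ring;
\item $Q_i=0$ for all $i$;
\item $\dim Q_i\le n-i-2$ for all $i$.
\end{enumerate}
If they hold, then $S(V)^G$ is generated by homogeneous lifts of $x_1,\dots,x_n$.
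\end{Lemma}

\pf If (1) holds, then $R_1$ is a direct summand of $A_1$, and repeated use of Lemma \ref{L:norm}(2) gives (2). Clearly (2) implies (3) and the last assertion. If (3) holds, Proposition \ref{P:key} shows successively that $R_n,R_{n-1},\dots,R_1$ are polynomial rings.\hfill$\Box$

\medskip
\noindent\underline{\textbf{The proof of Theorem A:}}

Let $\mathcal H(M)$ denote the Hilbert series of a graded module $M$. Expanding at $t=1$, we have
\[
\mathcal H(S(V)^G)=\frac{1}{|G|}(1-t)^{-n}+\psi(G)(1-t)^{1-n}+\cdots .
\]
The hyperplane formula of Benson and Crawley-Boevey \cite{BC} states that $|G|\psi(G)=\sum_L|G_L|\psi(G_L)$, where $L$ runs over the hyperplanes of $V^*$. For positive integers $q_1,\dots,q_n$,
\begin{equation}\label{eq:exp}
\prod_j\frac1{1-t^{q_j}}=\frac1{\prod_j q_j}\Bigl((1-t)^{-n}+\frac12\sum_j(q_j-1)\,(1-t)^{1-n}+\cdots\Bigr).
\end{equation}
Applying this to each $G_L$, we obtain $2|G|\psi(G)=\delta(G)$.

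On the other hand \eqref{eq:seq} gives $(1-t^{d_i})\mathcal H(R_i)=\mathcal H(R_{i+1})-\mathcal H(Q_i)$. Therefore
\[
\mathcal H(S(V)^G)=\prod_{i=1}^n\frac1{1-t^{d_i}}-\sum_{i=1}^n\frac{\mathcal H(Q_i)}{(1-t^{d_1})\cdots(1-t^{d_i})}.
\]
The $i$-th term of the sum has the form $\varepsilon_i(1-t)^{1-n}+\cdots$, where $\varepsilon_i\ge0$. Moreover $\varepsilon_i=0$ exactly when $\dim Q_i\le n-i-2$. Comparing the first two coefficients by means of \eqref{eq:exp}, we find that $\prod d_i=|G|$ and
\[
\sum_{i=1}^n(d_i-1)-\delta(G)=2|G|\sum_{i=1}^n\varepsilon_i .
\]
The theorem now follows from Lemma \ref{L:equiv}.\hfill$\Box$

\section{\bf Theorem B}

\begin{notation}
Put $U_0=(V^*)^G$, $r=\dim U_0\geq1$ and $c=n-r$. In this section $c\ge2$, and the flag is chosen so that $V_c=U_0^\perp$. We consider the condition
\begin{equation}\label{eq:iso}
S(V)^{G_\xi}\text{ is a polynomial ring for every }\xi\in V^*\setminus U_0.
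\end{equation}
\end{notation}

\begin{Lemma}\label{L:supp}
Assume \eqref{eq:iso}. Then $\dim Q_i\le n-i-2$ for $i\le c-2$. If in addition $R_{c-1}$ is a polynomial ring, then so is $S(V)^G$.
\end{Lemma}

\pf Let $\xi\in V_i^\perp\setminus U_0$. The group $G_\xi$ contains $H_1,\dots,H_i$, so it gives the same rings $A_1,\dots,A_{i+1}$ as $G$. By Lemma \ref{L:equiv}, $Q_i(G_\xi)=0$. By Lemma \ref{L:loc}, $Q_i$ vanishes at $\xi$. Hence $\dim Q_i\le r\le n-i-2$. The second assertion follows by applying Proposition \ref{P:key} for $i=c-2,\dots,1$.\hfill$\Box$

\medskip
It remains to understand $R_{c-1}$. The idea that transvections outside $H$ must fix generators of low degree also appears in \cite[Theorem 1]{Br2}.

\begin{Proposition}\label{P:slice}
Suppose that $G$ is generated by transvections. Put $x=x_{c-1}$, $H=H_{c-1}$ and $B=A_{c-1}^H$. There are homogeneous additive elements $P_0,\dots,P_r,N\in B$ such that:
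\begin{enumerate}
\item $B=F[x,P_0,\dots,P_r]$;
\item the image of $P_0$ in $A_c$ is $x_c$, and that of $N$ is a power of $x_c$;
\item $G$ fixes $P_0$ and $N$;
\item $(g-1)P_j\in D:=F[x,N]$ for all $g\in G$ and all $j$.
\end{enumerate}
\end{Proposition}

\pf Let $W=V/V_{c-2}$ and $W_0=V_c/V_{c-2}$, and let $v,w$ be the images of $v_{c-1},v_c$. Since $G$ fixes $U_0$, we have $(g-1)W\subseteq W_0$ for all $g\in G$. Choose generators $x,y_0,\dots,y_r$ of $A_{c-1}$ adapted to $Fv\subset W_0$, so that $A_{c-1}\cap S(W_0)=F[x,y_0]$. Lemma \ref{L:elim}, applied in $W_0$, gives
\[
B\cap S(W_0)=F[x,y_0]^H=F[x,N],
\]
where $N$ is homogeneous and additive, and $N\equiv w^{\deg N}\pmod v$.

Now apply Lemma \ref{L:elim} in $W$. The standard algebra $A_c=B/xB$ has a system of generators which are $p$-power powers of linear forms, the first being $x_c$. Each of them is an $F$-linear combination of $p$-power powers of the images of the $z_j$ of that lemma. The same combinations of the $z_j$ give $P_0,\dots,P_r$. This proves (1) and (2). In particular $\deg P_0\le\deg N$.

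Let $\sigma\in G\setminus H$ be a transvection. Then $(\sigma-1)W=Fu$ with $u\in W_0\setminus Fv$. As $\sigma$ fixes $u$ and $v$, it fixes $W_0$ pointwise, and so it fixes $D$. Since $P_j$ is additive, $(\sigma-1)P_j\in S(W_0)$. Since $H$ is normal, $(\sigma-1)P_j\in B$. Hence $(\sigma-1)P_j\in D$.

Consider $\varphi=(\sigma-1)P_0$. It is divisible by $v$, because $P_0$ is congruent modulo $v$ to a power of $w$. It is a homogeneous element of $F[x,N]$ of degree at most $\deg N$. These two facts force $\varphi\in F[x]$. But $\varphi$ is also divisible by $u$, so $\varphi=0$. As $G$ is generated by $H$ and such transvections $\sigma$, (3) and (4) follow.\hfill$\Box$

\medskip
\noindent\underline{\textbf{The proof of Theorem B:}}

The conditions are necessary by Serre's theorem. Assume them. If $r\ge2$, then $G=G_U$ for a plane $U$, and there is nothing to prove. So let $r=1$. Then $c=n-1\ge2$, and \eqref{eq:iso} holds because $G_\xi=G_{U_0+F\xi}$.

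By Proposition \ref{P:slice}, $B=C[P_1]$, where $C=F[x,P_0]$ is fixed by $G$. The $p$-group $G$ preserves degrees, so $gP_1\in P_1+C$ for all $g\in G$. Let $f$ be the product of the elements in the orbit of $P_1$. An invariant of degree less than $\deg_{P_1}f$ in $P_1$ takes the same value at all roots of $f$, and so lies in $C$. Division by $f$ therefore shows that $R_{c-1}=B^G=C[f]$. This is a polynomial ring, and Lemma \ref{L:supp} applies.\hfill$\Box$

\section{\bf Theorem C}

We begin with an elementary inequality.

\begin{Lemma}\label{L:ineq}
Let $r\ge0$ and $e\ge1$. Let $0<a_1\le\dots\le a_{r+e}$ and $b_1,\dots,b_e$ be real numbers with $b_j>a_{j+r}$ for all $j$. Let $\gamma$ be the coefficient of $\theta^r$ in $\prod_i(1+a_i\theta)/\prod_j(1+b_j\theta)$. Then $\gamma\ne\prod_i a_i/\prod_j b_j$.
\end{Lemma}

\pf For $-1\le k\le r$ and $0\le l\le e$ with $k+l\ge0$, let $\gamma_{k,l}$ be the coefficient of $\theta^k$ in $\prod_{i\le k+l}(1+a_i\theta)/\prod_{j\le l}(1+b_j\theta)$. Put
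\[
\pi_{k,l}=\prod_{i\le k+l}a_i\Big/\prod_{j\le l}b_j,\qquad\Phi_{k,l}=(-1)^k(\gamma_{k,l}-\pi_{k,l}).
\]
Then $\Phi_{k,0}=0$ and $\Phi_{-1,l}=\pi_{-1,l}>0$. For $k\ge0$ and $l\ge1$, use the identities
\[
\frac{1+a\theta}{1+b\theta}=1+\frac{(a-b)\theta}{1+b\theta},\qquad\frac ab=1+\frac{a-b}b
\]
with $a=a_{k+l}$ and $b=b_l$. They give
\[
\Phi_{k,l}=\Phi_{k,l-1}+(b_l-a_{k+l})\Phi_{k-1,l}.
\]
Since $b_l>a_{r+l}\ge a_{k+l}$, induction shows that $\Phi_{k,l}>0$ whenever $l\ge1$.\hfill$\Box$

\medskip
The next result does not involve a group.

\begin{Proposition}\label{P:fib}
Let $C=F[f_1,\dots,f_c]\subset Z=C[z_1,\dots,z_r]$ be positively graded polynomial rings in homogeneous variables, with $c>r\ge1$. Let $C\subset R\subset Z$ be a graded subring such that:
\begin{enumerate}
\item $Z$ is finite over $R$;
\item $R$ is a complete intersection;
\item $R$ is regular outside the zero set of $f_1,\dots,f_c$.
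\end{enumerate}
Then $R$ is a polynomial ring.
\end{Proposition}

\pf Suppose that it is not.

\step{1}{A presentation of $R$ over $C$.}
The ideal $C_+R$ has height $c$ in the Cohen-Macaulay ring $R$. So $R$ is free over $C$, and $R/C_+R$ is a complete intersection of dimension $r$. Lifting a minimal presentation of this quotient, we get
\[
R=C[w_1,\dots,w_{r+e}]/(h_1,\dots,h_e),\qquad e\ge1.
\]
Here the $w_i$ are homogeneous of degrees $a_1\le\dots\le a_{r+e}$, and the $h_j$ form a homogeneous regular sequence of degrees $b_1\le\dots\le b_e$.

After subtracting elements of $C$ we may assume that $w_i\in(z_1,\dots,z_r)Z$. Then the $h_j$ have no constant term, and $w=0$ is a section of $\spec R\to\spec C$. Let $J$ be the $e\times(r+e)$ matrix $(\partial h_j/\partial w_i)$ evaluated at $w=0$. Its entries have degrees $b_j-a_i$. They lie in $C_+$, by minimality.

Over $\spec C\setminus\{0\}$ the ring $R$ is regular, so $Z$ is faithfully flat over it there. The closed fibres of $\spec Z\to\spec C$ are affine spaces. Regularity descends under faithfully flat maps, so $\spec R$ is smooth over $\spec C\setminus\{0\}$. In particular $J$ has rank $e$ at every point other than $0$.

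\step{2}{$b_j>a_{j+r}$ for all $j$.}
Suppose this fails for some $j$. Then the first $j$ rows of $J$ vanish outside the first $j+r-1$ columns. The maximal minors of this $j\times(j+r-1)$ block generate a proper ideal of $C$. By Macaulay's bound \cite[Theorem 13.10]{Ma} it has height at most $r<c$. So the minors have a common zero other than $0$, contradicting Step 1.

\step{3}{Passage to projective space.}
Let $\tilde C=F[t_1,\dots,t_c]\subset\tilde Z=\tilde C[s_1,\dots,s_r]$, with all variables of degree $1$. Embed $Z$ in $\tilde Z$ by $f_i\mapsto t_i^{\deg f_i}$ and $z_j\mapsto s_j^{\deg z_j}$. Put $\tilde R=\tilde C\otimes_CR=\tilde C[w]/(h)$, a subring of $\tilde Z$. Away from $t=0$, the ring $\tilde R$ is smooth over $\tilde C$, and the finite $\tilde R$-module $\tilde Z$ is flat. Comparing Hilbert series at $1$ shows that the rank of this module is $\prod a_i/\prod b_j$.

Let $\Gamma\subset\mathbb P=\Proj\tilde Z$ be the subscheme defined by $w_1,\dots,w_{r+e}$. The ring $\tilde Z/(w)$ is finite over $\tilde R/(w)=\tilde C$. So $\Gamma$ misses the locus $t=0$, and it is finite and flat over $\Proj\tilde C$. Therefore
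\begin{equation}\label{eq:deg}
\deg\Gamma=\prod a_i\Big/\prod b_j.
\end{equation}

A section of a smooth morphism is a regular embedding, and this property is preserved by flat pull-back. Hence $\iota:\Gamma\to\mathbb P$ is a regular embedding of codimension $r$. Its normal bundle $\mathcal N$ is the pull-back of that of the section $w=0$. The scheme $\Gamma$ contains the linear space $\Lambda=\{s=0\}\cong\mathbb P^{c-1}$, and on $\Lambda$ we have an exact sequence
\begin{equation}\label{eq:nb}
0\to\mathcal N|_\Lambda\to\bigoplus_i\mathcal O(a_i)\xrightarrow{\ J\ }\bigoplus_j\mathcal O(b_j)\to0.
\end{equation}

\step{4}{The self-intersection formula.}
For every cycle class $\alpha$ on $\Gamma$ one has $\iota^*\iota_*\alpha=c_r(\mathcal N)\cap\alpha$, by \cite[Corollary 6.3]{Fu}. Take $\alpha=[\Lambda]$, and let $\theta$ be the hyperplane class. Since $\iota_*[\Lambda]=\theta^r\cap[\mathbb P]$, we get
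\[
c_r(\mathcal N)\cap[\Lambda]=\theta^r\cap[\Gamma].
\]
As $c-1\ge r$, we may intersect with $\theta^{c-1-r}$ and take degrees. By \eqref{eq:nb} the left side gives the number $\gamma$ of Lemma \ref{L:ineq}. By \eqref{eq:deg} the right side gives $\prod a_i/\prod b_j$. In view of Step 2, this contradicts Lemma \ref{L:ineq}.\hfill$\Box$

\medskip
To verify hypothesis (2) in our situation we need the following.

\begin{Lemma}\label{L:ci}
In the setting of Proposition \ref{P:slice}, $R_{c-1}$ is a complete intersection.
\end{Lemma}

\pf Write $R'=R_{c-1}=B^G$. By Proposition \ref{P:slice}(2), $x$ and $N$ generate an ideal of height $2$ in each of the normal graded domains $B$ and $R'$. So they form a regular sequence in both rings, and both rings are free over $D=F[x,N]$.

Write $N=\nu(P_0,\dots,P_r)$, where $\nu$ is a polynomial over $F[x]$. The elements $N$ and $P_j$ are additive in the variables $y=(y_0,\dots,y_r)$. So, for a second set of variables $y'$,
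\[
\nu(P(y)+P(y'))=\nu(P(y))+\nu(P(y')).
\]
The $P_j(y)$ and $P_j(y')$ are algebraically independent over $F[x]$, so $\nu$ is an additive polynomial.

View $T=B\otimes_DB$ as an algebra over its left factor, and put $s_j=1\otimes P_j-P_j\otimes1$. Then
\[
T=B[s_0,\dots,s_r]/(\nu(s_0,\dots,s_r)).
\]
This is a flat graded Hopf algebra over $B$, in which the $s_j$ are primitive.

Let $G$ act on the right factor of $T$. By Proposition \ref{P:slice}(3) and (4) it acts by translations $s_j\mapsto s_j+\varphi_j(g)$, where $\varphi_j:G\to D$ is a homomorphism. Hence the antipode preserves $T^G$, and the comultiplication maps $T^G$ into $(T\otimes_BT)^{G\times G}$. Now $T^G=B\otimes_DR'$ is flat over $B$, and so is $T$. It follows that $(T\otimes_BT)^{G\times G}=T^G\otimes_BT^G$. Thus $T^G$ is a Hopf algebra over $B$.

Consequently $R'/(x,N)=T^G/B_+T^G$ is a finitely generated, connected, graded, commutative Hopf algebra over the perfect field $F$. By Borel's structure theorem \cite[Theorem 7.11]{MM}, applied after doubling all degrees, it is a tensor product of algebras $F[t]$ and $F[t]/(t^{p^a})$. So it is a complete intersection, and therefore $R'$ is one.\hfill$\Box$

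\medskip
\noindent\underline{\textbf{The proof of Theorem C:}}

\step{1}{Reduction to condition \eqref{eq:iso}.}
Call a point stabilizer $K\subseteq G$ \emph{bad} if $S(V)^K$ is not a polynomial ring. By Lemma \ref{L:loc} and Serre's theorem, the singular locus is the image of the union of the spaces $(V^*)^K$ with $K$ bad. So each of its components is the image of $(V^*)^K$ for a minimal bad $K$. Since $K=G_{(V^*)^K}$, the second assertion of the theorem follows from the first and from Serre's theorem.

Let $K$ be minimal bad. Then $S(V)^K$ is Cohen-Macaulay by Lemma \ref{L:loc}. For $\xi\notin(V^*)^K$, the proper subgroup $K_\xi$ of $K$ is the stabilizer in $G$ of a general point of $(V^*)^K+F\xi$. It is therefore not bad.

Replacing $G$ by $K$, we may assume that \eqref{eq:iso} holds and that $R=S(V)^G$ is Cohen-Macaulay but not polynomial. We must show that $r\ge c$. Suppose that $c>r$. As $n\ge4$, we have $c\ge3$.

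\step{2}{$R$ is a complete intersection.}
We first argue as in \cite[Lemma 2.5]{Br1}. By Kemper's theorem \cite[Corollary 3.7]{Ke1}, a $p$-group with Cohen-Macaulay invariants is generated by elements which fix a subspace of codimension at most $2$. Such an element lies in $G_\xi$ for some $\xi\notin U_0$. By \eqref{eq:iso} and Serre's theorem, $G$ is generated by transvections. So Proposition \ref{P:slice} is available, and we use its notation.

Let $i\le c-2$, and suppose that $R_i$ is Cohen-Macaulay. By Lemma \ref{L:supp}, the Cohen-Macaulay ring $R_i/x_iR_i$ agrees with its normalization in codimension one. So it is normal. Hence $Q_i=0$, and $R_{i+1}$ is Cohen-Macaulay. By induction
\[
R_{c-1}=R/(f_1,\dots,f_{c-2}),
\]
where $f_i\in R$ is a homogeneous lift of $x_i$, and these lifts form a regular sequence. By Lemma \ref{L:ci}, $R$ is a complete intersection.

\step{3}{The fibration.}
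Lift $x,P_0\in R_{c-1}$ to homogeneous elements $f_{c-1},f_c\in R$. For $i\le c$ the restriction of $f_i$ to $V_{i-1}^\perp$ is $v_i^{d_i}$. Hence the zero set of $f_1,\dots,f_c$ in $V^*$ is $U_0$. Outside this set $R$ is regular, by \eqref{eq:iso}.

The group $H=H_{c-1}$ is the stabilizer of any point of $V_{c-1}^\perp\setminus U_0$. So $Z=S(V)^H$ is a polynomial ring. This group gives the same rings $A_1,\dots,A_{c-1}$ as $G$. Lemma \ref{L:equiv}, applied to $H$, shows that
\[
Z/(f_1,\dots,f_{c-2})=A_{c-1}^H=F[x,P_0,\dots,P_r].
\]
If $z_1,\dots,z_r\in Z$ are homogeneous lifts of $P_1,\dots,P_r$, it follows that
\[
Z=F[f_1,\dots,f_c,z_1,\dots,z_r].
\]
All the hypotheses of Proposition \ref{P:fib} now hold. So $R$ is a polynomial ring, a contradiction.\hfill$\Box$

\medskip
Our first example concerns the sharpness of Theorem C. It uses subgroups of index $p$ in groups with polynomial invariants, a source of hypersurfaces known from \cite{CH}.

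\begin{Example}\label{E:hyp}
Let $V$ have basis $x_1,\dots,x_m,y_1,\dots,y_r$, with $m\ge2$. Let $\chi:\sum\mathbb F_px_j\to\mathbb F_p$ be the sum of the coefficients. Choose non-empty affine subspaces $L_1,\dots,L_r$ of $\chi^{-1}(1)$, and let $E_i$ be the $\mathbb F_p$-span of $L_i$. The group $G'=\prod E_i$ acts on $V$: the element $(\alpha_1,\dots,\alpha_r)$ fixes the $x_j$ and sends $y_i$ to $y_i+\alpha_i$. Let $G\subset G'$ be the subgroup defined by $\sum\chi(\alpha_i)=0$.

Let $\Delta_i$ be the product of the elements of $L_i$, and let $\Delta$ be the product of the elements of $\bigcup L_i$. Put
\[
f_i=\prod_{\beta\in E_i\cap\ker\chi}(y_i+\beta),\qquad z_i=f_i^p-\Delta_i^{p-1}f_i,\qquad w=\sum_i\frac{\Delta}{\Delta_i}f_i.
\]
Then $S(V)^{G'}=F[x,z]$. An element of $G'$ adds $\chi(\alpha_i)\Delta_i$ to $f_i$, and so it adds $\sum\chi(\alpha_i)\Delta$ to $w$. Thus $w$ is fixed by $G$ but not by $G'$, and
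\[
w^p-\Delta^{p-1}w=\sum_i(\Delta/\Delta_i)^pz_i.
\]

Suppose that the common zero set of the $\Delta/\Delta_i$ is exactly $x=0$. By the Jacobian criterion the singular locus of this hypersurface is $x=w=0$, which has codimension $m$. So the hypersurface is normal, and it equals $S(V)^G$. We obtain a Cohen-Macaulay ring whose singular locus has dimension $r$. The supposition holds in each of the following cases.
\begin{enumerate}
\item $m=r=2$ and $L_i=\{x_i\}$. Here $n=4$.
\item $p=2$, $m=r=3$ and $L_i=\{x_j\mid j\ne i\}$. Here $n=6$ and $\Delta/\Delta_i=x_i$.
\item $m$ is arbitrary, and the $L_i$ are all the affine hyperplanes of $\chi^{-1}(1)$. Indeed, the elements of $\chi^{-1}(1)$ which vanish at a point with $x\ne0$ all lie in one $L_i$.
\end{enumerate}
Cases (1) and (2), together with their direct sums with a trivial one-dimensional module, attain the bound $\lceil n/2\rceil$ for $n=4,5,6,7$. Case (3) shows that the Cohen-Macaulay property and regularity in a fixed codimension do not suffice for polynomiality.
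\end{Example}

The second example shows that the Cohen-Macaulay hypothesis in Theorem C cannot be replaced by generation by transvections. Its verification illustrates Theorem A.

\begin{Example}\label{E:code}
Let $p=2$ and $r\ge2$. Let $V$ have basis $x_0,\dots,x_r,y_0,\dots,y_{r-1}$, so that $n=2r+1$. Choose distinct $t_1,\dots,t_n\in F$, and put
\[
\lambda_i=\prod_{k\ne i}(t_i-t_k)^{-1},\qquad\alpha_i=\sum_{j=0}^rt_i^jx_j.
\]
Let $\sigma_i$ be the transvection which fixes the $x_j$ and sends $y_l$ to $y_l+\lambda_it_i^l\alpha_i$. Let $G=\langle\sigma_1,\dots,\sigma_n\rangle$.

By Lagrange interpolation, $\sum_i\lambda_it_i^a=0$ for $0\le a\le2r-1$. Hence $\sigma_1\cdots\sigma_n=1$, and every $g\in G$ is a product $\prod_{i\in I}\sigma_i$ with $|I|\le r$. By Vandermonde's determinant, $g-1$ has rank $|I|$. Moreover $g$ fixes $\xi\in V^*$ exactly when $\xi(\alpha_i)=0$ for all $i\in I$.

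It follows that $|G|=4^r$ and that the $\sigma_i$ are the only transvections in $G$. Their hyperplanes are distinct, so $\delta(G)=2r+1$. For a flag starting with $x_0,\dots,x_r$ we have $d_1=\dots=d_{r+1}=1$. The remaining $r$ numbers $d_i$ have product $4^r$, so
\[
\sum(d_i-1)\ge3r>\delta(G).
\]
By Theorem A, $S(V)^G$ is not a polynomial ring.

Now suppose that $\xi$ does not annihilate all the $x_j$. Then it annihilates at most $r$ of the $\alpha_i$, and the corresponding $\sigma_i$ generate $G_\xi$. After a linear change of the $y_l$, each of these $\sigma_i$ moves a single variable, and different ones move different variables. So $S(V)^{G_\xi}$ is a polynomial ring.

The singular locus of $S(V)^G$ is therefore the image of $x=0$, of dimension $(n-1)/2$. By Theorem C this ring is not Cohen-Macaulay. The case $r=2$ also shows that, for $n=5$, the number $2$ in Theorem B cannot be replaced by $3$.
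\end{Example}

\begin{thebibliography}{99}
\bibitem{BC} D. J. Benson and W. W. Crawley-Boevey, \emph{A ramification formula for Poincar\'e series, and a hyperplane formula for modular invariants}, Bull. London Math. Soc. 27 (1995), 435--440.
\bibitem{Br1} A. Braun, \emph{$p$-Groups and the polynomial ring of invariants question}, Adv. Math. 397 (2022), 108120; arXiv:2011.12914.
\bibitem{Br2} A. Braun, \emph{Finite groups, smooth invariants, and isolated quotient singularities}, arXiv:2308.15593.
\bibitem{CH} H. E. A. Campbell and I. P. Hughes, \emph{Rings of invariants of certain $p$-groups over the field $\mathbb F_p$}, J. Algebra 211 (1999), 549--561.
\bibitem{Ch} Y. Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{Ke1} G. Kemper, \emph{On the Cohen-Macaulay property of modular invariant rings}, J. Algebra 215 (1999), 330--351.
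\bibitem{Ke2} G. Kemper, \emph{Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J. Reine Angew. Math. 547 (2002), 69--96.
\bibitem{KM} G. Kemper and G. Malle, \emph{The finite irreducible linear groups with polynomial ring of invariants}, Transform. Groups 2 (1997), 57--89.
\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.
\bibitem{Na} H. Nakajima, \emph{Regular rings of invariants of unipotent groups}, J. Algebra 85 (1983), 253--286.
\bibitem{Se} J.-P. Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre (Paris, 1967), Exp. 8, 1968.
\bibitem{Yo} M. Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. 157 (2004), 449--454.
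\end{thebibliography}
\end{document}
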